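\documentclass[a4paper,UKenglish,cleveref]{lipics-v2019}
\nolinenumbers
\hideLIPIcs
\usepackage{mathtools,stmaryrd}

\title{Reversible Kleene lattices with top: completeness with fresh variables, impossibility without}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Reversible Kleene lattices with top}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Algebraic language theory}
\keywords{Kleene algebra, language algebra, completeness, non-finite axiomatisability}

\renewcommand\epsilon\varepsilon
\newcommand\conv[1]{\overline{#1}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\Ex{\mathbb E}
\newcommand\Et{\mathbb E^\top}
\newcommand\Ed{\mathbb E^\delta}
\newcommand\Lg{\mathcal L}
\newcommand\Facts{\operatorname{Facts}}
\newcommand\sq{\sqsubseteq}
\newcommand\zL{\mathsf L}
\newcommand\zC{\mathsf C}
\newcommand\zZ{\mathsf Z}
\newcommand\zU{\mathsf U}
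\newcommand\zR{\mathsf R}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study the equations that languages satisfy under the regular operations, intersection, mirror image and the full language $\top$.
We prove that no finite set of quasi-equations axiomatises them.
We then obtain a finite complete system by using a constant for the set of non-empty words and two rules with fresh variables.
The impossibility result persists with the new constant, so the freshness conditions cannot be traded for finitely many ordinary rules.
\end{abstract}

\section{Introduction}

A reversible Kleene lattice is an algebra of languages with the operations $0$, $1$, union ($+$), concatenation ($\cdot$), intersection ($\cap$), non-zero iteration ($e^+$) and mirror image ($\conv e$).
Brunet~\cite{Bru} proved that the equations valid in these algebras all follow from a finite list of quasi-equations.
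His paper ends with the ``top'' problem, which is to extend this theorem to the constant $\top$ denoting the set of all words.
He points out that the axiom $e\le\top$ is not enough, as it misses consequences of Levi's lemma such as
$e_1e_2\cap f_1f_2\le e_1\top f_2+f_1\top e_2$.

We give two answers.
The first is a completeness theorem.
Let $\delta$ denote the set of non-empty words, so that $\top=1+\delta$.
We add to Brunet's axioms four equations, Arden's rule, and two rules that mark factors of a word with fresh variables.
The resulting system derives every valid equation with $\delta$, hence every valid equation with $\top$.

The second answer is that a theorem of exactly the same shape as Brunet's is impossible: with $\top$, or with $\delta$, no finite set of quasi-equations is sound and complete.
We do not assume here that the quasi-equations are true in language algebras, only that the equations they derive are valid.

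The closest earlier results are the following.
\begin{description}
\item[Without top:]
Kozen~\cite{Koz} axiomatised the regular operations, and Bloom, \'Esik and Stefanescu~\cite{BES} added mirror image.
Andr\'eka, Mikul\'as and N\'emeti~\cite{AMN} identified the laws relating $\cap$ and $1$ in languages.
Doumane and Pous~\cite{DP18} treated identity-free Kleene lattices, and Brunet's proof is a reduction to their theorem.
\item[Without intersection:]
Pous and Wagemaker~\cite{PW} axiomatised Kleene algebra with top.
Nakamura~\cite{Nak26} axiomatised a logic for expressions with lookahead, using an operator analogous to our $e\cap\delta$.
\item[With complement:]
the equational theory of languages becomes $\Pi^0_1$-complete~\cite{Nak25}, so it has no recursive axiomatisation.
\item[Relations and intervals:]
the theory of relations under composition, intersection and the full relation has no finite equational basis~\cite{DP20}. This theory differs from that of languages.
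Interval logics with a chop operator and negation have been axiomatised with fresh variables~\cite{Ven}, and many have no finite axiomatisation with standard rules~\cite{HMS}.
\end{description}
Rules with fresh variables go back at least to Gabbay~\cite{Gab}; see also Moszkowski's auxiliary variables for interval temporal logic~\cite{Mos}.
The only completeness theorem our proofs rely on is Kozen's.

\Cref{sec:prelim} contains the axioms and the two main statements.
\Cref{sec:marks} develops a calculus of marked words, from which \Cref{sec:compl} obtains completeness.
\Cref{sec:laws} introduces a family of valid laws, and \Cref{sec:neg} shows that no finite quasi-equational system captures them all.
\Cref{sec:open} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terms and their languages}

Fix a countably infinite set $X$ of variables. The set $\Ed$ of terms is given by
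\[e,f::=x\mid0\mid1\mid\delta\mid e+f\mid e\cdot f\mid e\cap f\mid e^+\mid\conv e.\]
We put $e^\star:=1+e^+$ and $\top:=1+\delta$.
The set $\Et$ is defined with the constant $\top$ in place of $\delta$, and we view it as a subset of $\Ed$.
Concatenation binds more tightly than $\cap$, and $\cap$ more tightly than $+$.

An \emph{interpretation} $\sigma$ assigns to each variable a language over some alphabet $\Sigma$.
It extends to a map $\sem{\cdot}_\sigma$ on terms, with $\sem\delta_\sigma=\Sigma^+$.
It is \emph{$\epsilon$-free} if no $\sigma(x)$ contains the empty word.
We write $e\simeq f$ (respectively $e\lesssim f$) if $\sem e_\sigma=\sem f_\sigma$ (respectively $\sem e_\sigma\subseteq\sem f_\sigma$) for all $\Sigma$ and $\sigma$, and call such statements \emph{valid}.

A \emph{literal} is a term $x$ or $\conv x$.
As in~\cite{Bru}, a term is \emph{clean} if mirror images occur only in literals.
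Pushing mirror images inwards turns any term into an equivalent one, its \emph{clean form}.

\subsection{Axioms and main results}

A \emph{quasi-equation} is an implication from finitely many equations, possibly none, to an equation.
The equations \emph{derivable} from a set of quasi-equations form the least congruence closed under all their substitution instances.
A quasi-equation is \emph{admissible} for $\Et$ or $\Ed$ if each of its instances in that set of terms with valid premises has a valid conclusion.

A \emph{track} is a tuple $\tau=(a,b,c,d,o)$ of distinct variables.
They are meant to annotate letters so as to delimit factors, called blocks.
A letter may be \emph{a}lone in its block, \emph{b}egin it, \emph{c}ontinue it, en\emph{d} it, or lie \emph{o}utside all blocks. We set
\[\ell_\tau:=a+b+c+d+o,\qquad B_\tau:=a+bc^\star d,\qquad
J_\tau:=\top\Big(\ell_\tau\cap(1+\delta\delta)+\sum_{v\ne v'\in\tau}v\cap v'\Big)\top.\]
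The term $J_\tau$ collects the words in which the five variables fail to behave as disjoint sets of letters.

\begin{table}[t]
\textbf{(a) Brunet's axioms.}
The operations $+,\cap$ form a distributive lattice with least element $0$.
The operations $+,\cdot,0,1$ form a semiring.
Mirror image is an involution that commutes with $+$, $\cap$ and iteration, and reverses products. Moreover:
\begin{gather*}
e^+=e+ee^+=e+e^+e\qquad ef\le f\Rightarrow e^+f\le f\qquad fe\le f\Rightarrow fe^+\le f\\
1\cap ef=1\cap e\cap f\qquad 1\cap\conv e=1\cap e\qquad(1\cap e)f=f(1\cap e)\\
(1\cap e)f\cap g=(1\cap e)(f\cap g)\qquad(g+(1\cap e)f)^+=g^++(1\cap e)(g+f)^+
\end{gather*}
\textbf{(b) Non-empty words.}
\begin{gather}
e\le1+\delta\qquad\qquad1\cap\delta=0\tag{Top}\\
e\le\conv e+\delta\delta\tag{Pal}\\
e_1e_2\cap f_1f_2\le(e_1\cap f_1)(e_2\cap f_2)+(e_1\cap f_1\delta)\top+(f_1\cap e_1\delta)\top\tag{Levi}\\
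e\le(f\cap\delta)e+g\ \Rightarrow\ e\le f^\star g\tag{Arden}
\end{gather}
\textbf{(c) Marking rules.} No variable of $\tau=(a,b,c,d,o)$ may occur in $e,e',f,g$.
\begin{align}
g\cap(e\cap B_\tau)(e'\cap o^\star)\le f+J_\tau&\ \Rightarrow\ g\cap(e\cap\delta)e'\le f\tag{M1}\\
g\cap(e\cap B_\tau+e'\cap o^\star)^\star\le f+J_\tau&\ \Rightarrow\ g\cap(e+e')^\star\le f\tag{M2}
\end{align}
\caption{The proof system. The inequation $e\le f$ abbreviates $e+f=f$.}\label{tab:ax}
\end{table}

Let $\equiv$ be the least congruence on $\Ed$ closed under \Cref{tab:ax}, and let $e\leqq f$ mean $e+f\equiv f$.
The rule (Arden) is a form of Salomaa's fixpoint rule~\cite{Sal}.

\begin{theorem}[Completeness]\label{thm:pos}
For all $e,f\in\Ed$, and in particular for all $e,f\in\Et$, we have $e\equiv f\Leftrightarrow e\simeq f$.
\end{theorem}

\begin{theorem}[Impossibility]\label{thm:neg}
Let $\Ex$ be $\Et$ or $\Ed$.
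For every finite set of quasi-equations admissible for $\Ex$, some valid inequation using only $+,\cdot,\cap,\top$ is not derivable.
Hence no finite set of quasi-equations derives exactly the valid equations of $\Ex$.
\end{theorem}

The last sentence follows from the previous one, because every rule of a sound and complete system is admissible.

\begin{lemma}[Soundness]\label{lem:sound}
If $e\equiv f$ then $e\simeq f$.
\end{lemma}
\begin{proof}
Part (a) and (Top) hold in all language algebras.
So do (Pal), since words of length at most one are palindromes, (Levi), by comparing the lengths of the two left factors, and (Arden), by induction on word length.

For the marking rules, let $\sigma$ be an interpretation over $\Sigma$ and let $\pi:(\Sigma\times\tau)^\star\to\Sigma^\star$ be the projection.
Interpret $v\in\tau$ as $\Sigma\times\{v\}$ and any other variable $x$ as $\pi^{-1}\sigma(x)$.
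Then $J_\tau$ is empty, and each term $t$ not involving $\tau$ denotes $\pi^{-1}\sem t_\sigma$.
Take a word $u$ in the left side of the conclusion, with a corresponding factorisation.
Annotate each non-empty factor taken from $e$ as a block, and all other letters by $o$.
The annotated word lies in the left side of the premise, hence in $\pi^{-1}\sem f_\sigma$. So $u\in\sem f_\sigma$.
\end{proof}

\subsection{Pictures}

We use a variant of Nakamura's relational semantics for language algebras~\cite{Nak25}.
A \emph{picture} $M$ is a finite non-empty chain of \emph{points}, with \emph{edges} $(p,q)$, $p<q$, labelled by literals.
A pair may carry several labels.
We require that a pair of consecutive points carries $x$ if and only if it carries $\conv x$.

A clean term denotes a relation on points: a literal denotes its edges, the constants $1,\delta,\top$ denote $=,<,\le$, product is composition, and iteration is transitive closure.
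Other terms are read through their clean forms.
We write $M\models t$ if $t$ relates the first point to the last one.
The restriction of $M$ to the points from $p$ to $q$ is written $M[p,q]$.

The \emph{picture of a word} $u$ under an $\epsilon$-free $\sigma$ has points $0,\dots,|u|$.
A pair carries the literal $\lambda$ when the factor it delimits lies in $\sem\lambda_\sigma$.
A \emph{morphism} of pictures is a non-decreasing map preserving the first point, the last point and all labelled edges.
An \emph{embedding} is an injective morphism.

\begin{lemma}\label{lem:pic}
The picture of $u$ under $\sigma$ satisfies $t$ if and only if $u\in\sem t_\sigma$.
Valid inequations hold in every picture.
Embeddings preserve satisfaction of terms of $\Ed$, and morphisms preserve satisfaction of terms of $\Et$.
\end{lemma}
\begin{proof}
The first and last statements are inductions on clean terms.
For the second, given $M$, take a word $u$ with pairwise distinct letters whose positions are the points of $M$.
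Let $\sigma(x)$ consist of the factors under $x$-edges and the mirror images of the factors under $\conv x$-edges.
The mirror image of a factor of length at least two is not a factor, so the picture of $u$ is $M$.
\end{proof}

\section{Reasoning with marks}\label{sec:marks}

By (Top), $e\equiv e\cap1+e\cap\delta$, so $e\leqq\delta$ if and only if $1\cap e\equiv0$.
It follows that $\top\delta\top\leqq\delta$ and $\conv\delta\equiv\delta$.

Fix a finite set of pairwise disjoint tracks.
Let $\ell$ and $J$ be the sums of their terms $\ell_\tau$ and $J_\tau$, and write $e\sq f$ for $e\leqq f+J$.
Since $\top J\top\leqq J$, this is a preorder for which $+,\cdot,\cap$ and iteration are monotone.
We have $\ell\sq\delta$ and $\ell\cap\delta\delta\sq0$. Arden's rule takes the form
\[f\sq\delta\ \text{ and }\ e\sq fe+g\quad\Longrightarrow\quad e\sq f^\star g.\]
The marking rules also apply to $\sq$: their premise is then a statement about $\sq$ for the set of tracks enlarged by the fresh one.

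For $\tau=(a,b,c,d,o)$ put $V_\tau:=(b+c)^\star(a+d)$, so that $B_\tau\leqq V_\tau$.

\begin{lemma}\label{lem:levi}
If $e_1,f_1\leqq\ell$, or if $e_1,f_1\leqq V_\tau$, then $e_1e_2\cap f_1f_2\sq(e_1\cap f_1)(e_2\cap f_2)$.
\end{lemma}
\begin{proof}
By (Levi) it suffices to show $\ell\cap\ell\delta\sq0$ and $V_\tau\cap V_\tau\delta\sq0$.
The former is clear.
For the latter, unfold $V_\tau\equiv(b+c)V_\tau+(a+d)$ on both sides of the intersection.
The first case of the lemma gives $V_\tau\cap V_\tau\delta\sq(b+c)(V_\tau\cap V_\tau\delta)$, and Arden's rule concludes.
\end{proof}

A term is \emph{regular} if it is built from track variables with $0,1,+,\cdot,\cap$ and iteration.
Let $\Gamma$ be the alphabet of non-empty sets of track variables containing at most one variable of each track.
Write $\Lg(r)$ for the language of a regular term $r$ when each $v$ is interpreted as $\{\mu\in\Gamma\mid v\in\mu\}$.

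\begin{lemma}\label{lem:reg}
If $r,r'$ are regular and $\Lg(r)\subseteq\Lg(r')$, then $r\sq r'$.
\end{lemma}
\begin{proof}
Kozen's theorem~\cite{Koz} states that regular expressions denoting the same language are equal in every Kleene algebra, and part (a) of \Cref{tab:ax} implies the Kleene algebra axioms.
For a regular language $K\subseteq\Gamma^\star$, let $[K]$ be a regular expression for $K$ in which each letter $\mu$ is replaced by the term $\bigcap\mu$.
Up to $\equiv$, the map $K\mapsto[K]$ is thus well defined, monotone, and compatible with the regular operations.

It suffices to show $r\sq[\Lg(r)]\sq r$, which we do by induction on $r$.
Only one inequality needs an argument: $[K]\cap[K']\sq[K\cap K']$, where $K$ and $K'$ are languages of regular terms.
These languages, and their left quotients, are closed under replacing a letter by a larger set in $\Gamma$.
So $\mu^{-1}K\subseteq\kappa^{-1}K$ whenever $\mu\subseteq\kappa$.

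Expand $[K]$ and $[K']$ according to their first letters $\mu$ and $\mu'$, and apply \Cref{lem:levi}.
The summands with $\mu\cup\mu'\notin\Gamma$ vanish. Taking $\kappa=\mu\cup\mu'$ in the others, we get
\[[K]\cap[K']\sq[K\cap K'\cap\{\epsilon\}]+\sum_{\kappa\in\Gamma}\Big(\bigcap\kappa\Big)\big([\kappa^{-1}K]\cap[\kappa^{-1}K']\big).\]
The same holds for every pair of quotients, giving the finite linear system of the product automaton.
Eliminate its unknowns one by one with Arden's rule; the coefficients remain $\sq\delta$.
This bounds $[K]\cap[K']$ by an expression for the language of that automaton, namely $K\cap K'$.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $r$ and finitely many $r_i,r_i'$ be regular.
Suppose that whenever $uv\in\Lg(r)$, there is $i$ with $u\in\Lg(r_i)$ and $v\in\Lg(r'_i)$.
Then $r\cap ee'\sq\sum_i(r_i\cap e)(r'_i\cap e')$ for all terms $e,e'$.
\end{lemma}
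\begin{proof}
We treat $1\cap e$ and $e\cap\delta$ separately.
First, $r\cap(1\cap e)e'\equiv(1\cap e)(r\cap e')$.
By \Cref{lem:reg}, $r$ is below the sum of those $r_i'$ for which $1\sq r_i$, which gives the required bound.

Second, by (M1) it is enough to bound $r\cap(e\cap B_\tau)(e'\cap o^\star)$ for a fresh track $\tau$.
The hypothesis remains true over the enlarged alphabet, as one sees by erasing the new track.
Hence $r\cap B_\tau o^\star\sq\sum_i(r_i\cap B_\tau)r_i'$ by \Cref{lem:reg}.
Intersect with $(e\cap B_\tau)e'$ and apply \Cref{lem:levi}.
\end{proof}

Call a term $F$ \emph{factorial} if $F\cap ee'\sq(F\cap e)(F\cap e')$ for all $e,e'$.
Intersections of factorial terms are factorial.
If $F$ is factorial then $F\cap e^+\sq(F\cap e)(F\cap e^+)+F\cap e$, so Arden's rule gives
\begin{equation}\label{eq:fact}
F\cap e^+\sq(F\cap e)^+\qquad\text{whenever }e\sq\delta.
\end{equation}

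For a track $\tau=(a,b,c,d,o)$ and any term $g$, define
\[H_\tau(g):=(g\cap B_\tau+o)^\star,\qquad F_\tau(g):=c^\star+(1+c^\star d)\,H_\tau(g)\,(1+bc^\star).\]
Both terms say that all complete blocks belong to $g$.
The second allows truncated blocks at the ends, which lets the information pass to factors.

\begin{lemma}\label{lem:F}
The term $F_\tau(g)$ is factorial, $H_\tau(g)\leqq F_\tau(g)$, and $F_\tau(g)\cap B_\tau\sq g$.
\end{lemma}
\begin{proof}
Write $F=F_\tau(g)$, $Y=g\cap B_\tau+o$ and $G=Y^\star(1+bc^\star)$. Then
\[G\equiv1+bc^\star+YG,\qquad F\equiv c^\star+G+c^\star dG.\]
The second claim is clear.
For the third, expand $F$ using $Y^\star\equiv1+g\cap B_\tau+o+YY^+$.
In every summand other than $g\cap B_\tau$, replacing $g\cap B_\tau$ by $B_\tau$ yields a regular term whose language is disjoint from $\Lg(B_\tau)$.
Apply \Cref{lem:reg}.

For the first claim, $1\leqq F$ gives $F\cap(1\cap e)e'\leqq(F\cap e)(F\cap e')$.
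To handle $e\cap\delta$, apply (M1) with a fresh track $\tau'=(a',b',c',d',o')$.
Put $S=(b'+c')^\star$, $V=V_{\tau'}$ and $Q=Vo'^\star$.
By \Cref{lem:levi}, it is enough to show
\begin{equation}\label{eq:FQ}
F\cap Q\sq(F\cap V)F.
\end{equation}
\Cref{lem:split} gives $Q\cap hh'\sq(S\cap h)(Q\cap h')+(Q\cap h)h'$ for all $h,h'$.
\Cref{lem:reg} gives
\begin{align*}
c^\star\cap Q&\sq(c^\star\cap V)c^\star,&
(B_\tau+o)\cap Q&\sq V+(bc^\star\cap V)c^\star d,\\
(1+bc^\star)\cap Q&\sq(bc^\star\cap V)c^\star,&
c^\star d\cap Q&\sq c^\star d\cap V+(c^\star\cap V)c^\star d.
\end{align*}
In particular $Y\cap Q\sq(G\cap V)(1+c^\star d)$.
Unfolding $G$, we obtain
\[G\cap Q\sq(S\cap Y)(G\cap Q)+(G\cap V)F.\]
By Arden's rule, $G\cap Q\sq(S\cap Y)^\star(G\cap V)F\sq(G\cap V)F$. Consequently
\[c^\star dG\cap Q\sq(S\cap c^\star d)(G\cap V)F+(c^\star d\cap Q)G\sq(F\cap V)F.\]
We have now bounded the intersection of $Q$ with each of the three summands of $F$, which proves~\eqref{eq:FQ}.
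\end{proof}

\section{Completeness of the marking system}\label{sec:compl}

We derive a valid inequation $e\lesssim f$ in three steps.
We first remove the empty word.
We then record a parse according to $e$, using one track per subterm.
Finally, we read a parse according to $f$ from the marks.

\subsection{First step: removing the empty word}

A term is \emph{strict} if it is built with $+,\cdot,\cap$ and iteration from the \emph{leaves} $0$, $\delta$ and $\lambda\cap\delta$, where $\lambda$ is a literal.
Strict terms are $\leqq\delta$.
The next lemma adapts the treatment of sub-units in~\cite{AMN,Bru}.

\begin{lemma}\label{lem:strict}
If $e\lesssim f$ implies $e\leqq f$ for strict terms, then it does so for all terms.
\end{lemma}
\begin{proof}
Let $\theta=1\cap x$.
By part (a) of \Cref{tab:ax}, $\theta$ is idempotent, central and equal to its mirror image, and it can be pulled out of intersections.
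Together with the last axiom of part (a), this proves by induction on any term $t(z)$ that $t(\theta)\equiv t(0)+\theta\,t(1)$.
Since $x\equiv\theta+x\cap\delta$, we get
\[e\equiv e[x:=x\cap\delta]+\theta\cdot e[x:=1+x\cap\delta],\]
and likewise for $f$.
So a valid inequation follows from two of its substitution instances, which are also valid.
Doing this for each variable, we may assume that every $x$ occurs only as $x\cap\delta$.

By induction, such a term is provably equal to $t$ or $1+t$ with $t$ strict; here one uses $1\cap t\equiv0$, $(1+t)^+\equiv1+t^+$ and $\conv\delta\equiv\delta$.
Strict terms never contain the empty word.
So in a valid inequation between terms of these shapes, a summand $1$ on the left also appears on the right, and the inequation between the strict parts is valid.
\end{proof}

\subsection{Second step: marking a parse}

Fix strict terms $e,f$.
Since $0$ can be eliminated from any strict term not provably equal to $0$, we assume that $0$ does not occur in $e$.
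Give each node $g$ of the syntax tree of $e$ its own fresh track $\tau_g$.
Abbreviate $B_{\tau_g}$ to $B_g$ and $H_{\tau_g}(g)$ to $H_g$.

For an inner node $g$ with $\tau_g=(a,b,c,d,o)$, put $U_g:=B_g+bc^\star+c^\star+c^\star d$ and
\[R_g:=\begin{cases}
(B_g\cap B_{g_1}+B_g\cap B_{g_2}+o)^\star&\text{if }g=g_1+g_2,\\
(bc^\star\cap B_{g_1}+c^\star d\cap B_{g_2}+o)^\star&\text{if }g=g_1g_2,\\
(B_g\cap B_{g_1}+o)^\star\cap(B_g\cap B_{g_2}+o)^\star&\text{if }g=g_1\cap g_2,\\
(U_g\cap B_{g_1}+o)^\star&\text{if }g=g_1^+.
\end{cases}\]
Let $R$ be the intersection of $B_e$ and all the $R_g$.
Let $H$ be the intersection of the $H_g$ over all leaves $g$.

\begin{lemma}\label{lem:mark}
If $R\cap H\sq f$ relative to the tracks $\tau_g$, then $e\leqq f$.
\end{lemma}
\begin{proof}
Apply (M1) to $\top\cap(e\cap\delta)1$.
Since $e\cap B_e\leqq B_e\cap H_e$, it suffices to prove $B_e\cap H_e\sq f$.
We now descend the syntax tree.
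At an inner node $g$, we replace the conjunct $H_g$ in the goal by $R_g$ and the terms $H_{g_i}$ of its children.

Suppose that $g=g_1g_2$.
As $g_1,g_2\leqq\delta$, \Cref{lem:split} gives $B_g\cap g\sq h_1h_2$, where $h_1=bc^\star\cap g_1$ and $h_2=c^\star d\cap g_2$.
Thus $H_g\sq(h_1+h_2+o)^\star$.
Apply (M2) to the first summand with the track $\tau_{g_1}$, then to the second with $\tau_{g_2}$.
Writing $o_i$ for the last variable of $\tau_{g_i}$, this replaces the conjunct by
\[\big(h_1\cap B_{g_1}\cap o_2^\star+h_2\cap o_1^\star\cap B_{g_2}+o\cap o_1^\star\cap o_2^\star\big)^\star,\]
which is below $H_{g_1}\cap H_{g_2}\cap R_g$.

For a sum, argue in the same way with $h_i=B_g\cap g_i$.
For an intersection, $H_g$ is below both terms $(B_g\cap g_i+o)^\star$, and we apply (M2) once to each.
For an iteration, $\Lg(U_g)$ is closed under factors, so $U_g$ is factorial by \Cref{lem:split}.
Then~\eqref{eq:fact} gives $H_g\sq(U_g\cap g_1+o)^\star$, and we apply (M2) once.
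\end{proof}

\subsection{Third step: reading the marks}

Let $a_g$ be the first variable of $\tau_g$.
We map strict terms $t$ to regular terms $\rho(t)$ by replacing leaves as follows, the sums ranging over the leaves $g$ of $e$:
\[\rho(0):=0,\qquad\rho(\delta):=\ell^+,\qquad
\rho(\lambda\cap\delta):=\sum_{g=\lambda\cap\delta}B_g+\sum_{g=\conv\lambda\cap\delta}a_g.\]

\begin{lemma}\label{lem:read}
If $e\lesssim f$ then $R\sq\rho(f)$.
\end{lemma}
\begin{proof}
By \Cref{lem:reg}, it suffices to show that each $u\in\Lg(R)$ lies in $\Lg(\rho(f))$.
Label a pair of positions of $u$ by $\lambda$ when its factor lies in $\Lg(\rho(\lambda\cap\delta))$.
A one-letter factor receives $\lambda$ exactly when it receives $\conv\lambda$, so this defines a picture.
In it, a factor satisfies a strict term $t$ if and only if it lies in $\Lg(\rho(t))$.

We claim that each factor $v\in\Lg(B_g)$ satisfies $g$, by induction on the node $g$.
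This is clear for leaves.
For an inner node, consider a factorisation of $u$ witnessing one of the stars in $R_g$.
On the track $\tau_g$, each piece is a letter marked $o$ or a factor of a block.
So the marks $a,b$ can only start a piece, and $a,d$ can only end one.
It follows that $v$ is a concatenation of pieces, none marked $o$.

For a sum or an intersection, $v$ is a single piece.
For a product, it consists of a piece in $\Lg(B_{g_1})$ followed by one in $\Lg(B_{g_2})$.
For an iteration, all its pieces lie in $\Lg(B_{g_1})$.
In each case the induction hypothesis proves the claim.

As $u\in\Lg(B_e)$, the picture satisfies $e$. By \Cref{lem:pic} it satisfies $f$.
\end{proof}

\subsection{The completeness theorem}

\begin{proof}[Proof of \Cref{thm:pos}]
By \Cref{lem:sound,lem:strict}, it remains to derive $e\leqq f$ for strict $e\lesssim f$.
Let $F$ be the intersection of the terms $F_{\tau_g}(g)$ over the leaves $g$ of $e$.
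By \Cref{lem:F}, $F$ is factorial and $H\leqq F$.

We show $F\cap\rho(t)\sq t$ by induction on strict $t$.
For leaves, we have $\ell^+\sq\delta$ and $F\cap B_g\sq g$.
If $g=\conv\lambda\cap\delta$, then (Pal) gives
\[F\cap a_g\sq a_g\cap\conv\lambda\sq a_g\cap(\lambda+\delta\delta)\sq\lambda\cap\delta.\]
Sums and intersections are immediate.
Products use that $F$ is factorial, and iterations use~\eqref{eq:fact}.

By \Cref{lem:read}, $R\cap H\sq\rho(f)\cap F\sq f$. \Cref{lem:mark} now gives $e\leqq f$.
\end{proof}

\section{Interlude: a cyclic law}\label{sec:laws}

Let $m\ge2$. With indices taken modulo $m$, and distinct variables $w,x_k,y_k,z_k$, define
\begin{align*}
e_m&:=\bigcap_k x_k\,(w\cap y_k\top\cap z_{k-1}z_{k-1}\top),\\
f_m&:=\sum_k\Big((x_k\cap\top z_k\top)\,w+x_k\big(w\cap(y_k\cap\top z_k\top)\top\big)\\
&\hspace{5em}+x_k\big(w\cap(z_{k-1}z_{k-1}\cap\top y_{k-1}\top)\top\big)\Big).
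\end{align*}

\begin{lemma}\label{lem:law}
$e_m\lesssim f_m$.
\end{lemma}
\begin{proof}
In a word of $e_m$, let $c_k$ be the position at which the factor $x_k$ ends.
There is some $k$ with $c_{k+1}\le c_k$.
We have a $y_k$-factor from $c_k$ to some $v$, and two $z_k$-factors, from $c_{k+1}$ to some $p$ and from $p$ to some $q$.
If $v\le q$, the two $z_k$-factors together enclose the $y_k$-factor, and the third summand for $k+1$ applies.
If $p\le c_k$, the first summand for $k$ applies.
Otherwise $c_k<p\le q<v$, and the second summand for $k$ applies.
\end{proof}

We shall build an object that satisfies $e_m$ but not $f_m$, although any $m-1$ of its factorisations can be realised together in a picture.
In all the pictures constructed below, $x$ and $\conv x$ label the same edges.
A pair of points is \emph{full} if it carries every literal, and a picture is full if all its pairs $p<q$ are.

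\begin{definition}
A \emph{scaffold} is a picture divided into consecutive zones
\[\zL<\zC<\zZ_1<\dots<\zZ_m<\zU<\zR,\]
where $\zL$ and $\zR$ are non-empty. Write $\alpha$ and $\omega$ for its first and last points.
It has the following \emph{compulsory} edges:
\begin{itemize}
\item edges labelled by every $x_k$ from $\alpha$ to the other points of $\zL$;
\item full pairs from $\zL$ to each $\zZ_k$, from $\zL$ to $\zU$, inside $\zU$, and inside $\zR$.
\end{itemize}
Its other edges are chosen among the following \emph{optional} ones:
\begin{itemize}
\item for $c\in\zC$, an edge $(\alpha,c)$ labelled $x_k$ for at most one $k$, and an edge $(c,\omega)$ labelled $w$;
\item $y_k$-edges from $\zC$ to $\zZ_k$, and $z_k$-edges from $\zC$ to $\zZ_k$ or inside $\zZ_k$.
\end{itemize}
A point $c\in\zC$ is \emph{anchored}, with \emph{colour} $k$, if it has both an $x_k$-edge and a $w$-edge. For each such point we require:
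\begin{description}
\item[(S1)] no $y_k$-edge leaving $c$ encloses a $z_k$-edge;
\item[(S2)] no path of two $z_{k-1}$-edges leaving $c$ encloses a $y_{k-1}$-edge.
\end{description}
Enclosure allows common endpoints.
\end{definition}

An embedding \emph{of scaffolds} must in addition preserve zones, send $\zL$ onto an initial segment of $\zL$, and send $\zR$ onto a final segment of $\zR$.

\begin{lemma}\label{lem:amalg}
Consider finitely many scaffolds $K_i$, each with at most one anchored point, and suppose that some colour is unused.
Then they all embed in one scaffold, whose zones $\zL,\zU,\zR$ may be taken arbitrarily large.
\end{lemma}
\begin{proof}
Give $K_i$ the colour of its anchored point, if it has one.
Since a colour is unused, we can number the $K_i$ so that, for every $k$, those of colour $k$ precede those of colour $k+1$.
Take $\zL,\zU,\zR$ large.
Let $\zC$ and each $\zZ_k$ be the disjoint unions of the corresponding zones, keep all optional edges, and add the compulsory ones.
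No new point is anchored. It remains to order these unions.

Order $\zC$ following the numbering.
If $K_i$ has colour $k$, its \emph{head} is the shortest initial segment of its zone $\zZ_k$ containing the targets of all $y_k$-edges from its anchored point.
By (S1), no $z_k$-edge lies inside a head.
In $\zZ_k$, place first the heads of the scaffolds of colour $k$, then the zones $\zZ_k$ of those of colour $k+1$, then the remaining points.
Within each group follow the numbering, and keep the order of each $K_i$.

A violation of (S1) or (S2) at the anchored point $c$ of $K_i$ must involve an enclosed optional edge $(p,q)$ of some $K_j$ with $j\ne i$.
For (S1), with $K_i$ of colour $k$, the point $q$ lies in the head of $K_j$, and $j<i$.
So $p\in\zC$, whence $p<c$, a contradiction.
For (S2), with $K_i$ of colour $k+1$, the position of $q$ forces $K_j$ to have colour $k$, or colour $k+1$ with $j<i$.
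In both cases $j<i$, and again $p<c$.
\end{proof}

Number the points of $\zL$ from the left as $l_0=\alpha,l_1,\dots$, and those of $\zR$ from the right as $r_0=\omega,r_1,\dots$
A \emph{profile} is a finite downward closed set $P\subseteq\mathbb N^2$.
Let $K^P$ be obtained from the scaffold $K$ by making $(l_i,r_j)$ full whenever $(i,j)\in P$ and both points exist.
An embedding of scaffolds $K\to N$ is also an embedding $K^P\to N^P$.
The empty profile will refute the law; the others are needed to control admissible rules.

A \emph{fact} is a literal or a formal pair $s\circ t$ of clean terms.
For a picture $M$ with first and last points $\alpha<\omega$, the set $\Facts(M)$ contains the labels of $(\alpha,\omega)$.
It contains $s\circ t$ when some point $p$ with $\alpha<p<\omega$, called a \emph{witness}, satisfies $M[\alpha,p]\models s$ and $M[p,\omega]\models t$.
Embeddings preserve facts.

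Call a term \emph{nullable} if it holds in the one-point picture.
For a set $W$ of facts we define $W\models t$ by recursion on the clean form of $t$.
A literal holds if it belongs to $W$.
The constants $\top,\delta$ hold and $0,1$ do not.
Sum and intersection are read as disjunction and conjunction. Finally,
\begin{align*}
W\models st&\iff s\circ t\in W,\text{ or }(s\text{ nullable and }W\models t),\text{ or }(t\text{ nullable and }W\models s),\\
W\models s^+&\iff s\circ s^+\in W\text{ or }W\models s.
\end{align*}
This relation is monotone in $W$, and $\Facts(M)\models t$ if and only if $M\models t$.

Let $W_P$ be the union of the sets $\Facts(K^P)$ over all scaffolds $K$.
Write $s\approx t$ if $s\simeq t$ and, for every profile $P$,
\[W_P\models s\Leftrightarrow W_P\models t\qquad\text{and}\qquad W_P\models\conv s\Leftrightarrow W_P\models\conv t.\]

\begin{lemma}\label{lem:cong}
The relation $\approx$ is a congruence, and $e_m+f_m\not\approx f_m$.
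\end{lemma}
\begin{proof}
By \Cref{lem:pic}, nullability and membership of $s\circ t$ in $W_P$ are invariant under $\simeq$.
The clauses above then show that $\approx$ is a congruence.

The $k$-th conjunct of $e_m$ holds in a scaffold with one anchored point, one $y_k$-edge and a path of two $z_{k-1}$-edges.
Hence $W_\emptyset\models e_m$.
If $W_\emptyset\models f_m$, some summand of $f_m$ has a witness in a scaffold.
This witness has an $x_k$-edge from $\alpha$ and a $w$-edge to $\omega$, so it is an anchored point of colour $k$.
The first summand is impossible because no $z_k$-edge ends in $\zL\cup\zC$.
The others are excluded by (S1) and (S2).
\end{proof}

\section{Incompleteness of finite quasi-equational systems}\label{sec:neg}

Let $\Ex$ be $\Et$ or $\Ed$. In this section all terms belong to $\Ex$.

\begin{proposition}\label{prop:closed}
The relation $\approx$ is closed under every admissible quasi-equation with fewer than $m/2$ occurrences of concatenation and iteration.
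\end{proposition}

Fix an instance of such a rule with premises in $\approx$, and a profile $P$.
We must show that $W_P$ distinguishes neither the two sides of the conclusion nor their mirror images.
We first choose a scaffold that imitates $W_P$ on this instance, and then encode it by a substitution.
This yields a second instance of the rule, with valid premises, whose conclusion expresses what we need.

Let $T$ consist of the instances of all subterms of the rule and their mirror images, in clean form.
Let $\mathcal R$ be the finite set of facts $s\circ t$ that appear when the definition of $\models$ is unfolded on terms of $T$.
Let $\mathcal S\subseteq\mathcal R$ contain $s\circ t$, respectively $s\circ s^+$, whenever $st$, respectively $s^+$, is the instance of a product or iteration written in the rule, or its mirror image.
Thus $|\mathcal S|<m$.

\subsection{First step: choosing a scaffold}

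Choose $D\ge2$ such that:
\begin{itemize}
\item $P\subseteq[0,D]^2$;
\item every fact in $\mathcal R\cap W_P$ holds in some $K^P$ with at most $D$ points;
\item every term of $T$ that holds in a picture with at least two points holds in such a picture with at most $D$ points.
\end{itemize}
These facts and terms then hold in every full picture with more than $D$ points.
An \emph{extension} is a profile $P'$ with $P\subseteq P'\subseteq[0,D]^2$.

\begin{lemma}\label{lem:N}
There is a scaffold $N$, with more than $D$ points in each of $\zL,\zU,\zR$, such that:
\begin{description}
\item[(N1)] $\Facts(N^P)$ contains $\mathcal S\cap W_P$ and the literals of $W_P$;
\item[(N2)] for every extension $P'$ and $t\in T$, we have $W_P\cup\Facts(N^{P'})\models t$ if and only if $W_{P'}\models t$;
\item[(N3)] if $N^P$ is embedded in a picture $M$ in which $(l_D,\omega)$ is full, or in which all $(\alpha,r_j)$ with $j\le D$ are full, then $\mathcal R\cap W_P\subseteq\Facts(M)$.
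\end{description}
\end{lemma}
\begin{proof}
For a point $p$ of a scaffold $K$, define $K|p$ by deleting, for $c\in\zC$, the edges $(\alpha,c)$ with $c>p$ and $(c,\omega)$ with $c<p$.
This is a scaffold with no anchored point other than $p$.
Its two halves at $p$ are those of $K$.
Apply \Cref{lem:amalg} to the following finite family:
\begin{enumerate}[(a)]
\item for each fact in $\mathcal S\cap W_P$, one $K|p$ such that $p$ witnesses it in $K^P$;
\item for each extension $P'$ and each fact in $\mathcal R$ that has a non-anchored witness $p$ in some $K^{P'}$, one such $K|p$;
\item for each fact in $\mathcal R\cap W_P$, one $K|\alpha$ such that $K$ has at most $D$ points and the fact holds in $K^P$.
\end{enumerate}
Only the scaffolds in (a) can have anchored points, so some colour is unused.

The literals in $\Facts(K^{P'})$ do not depend on $K$. With (a), this gives (N1).

For (N2), clearly $W_P\cup\Facts(N^{P'})\subseteq W_{P'}$.
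Conversely, take a fact of $\mathcal R$ with a witness $p$ in $K^{P'}$.
If $p$ is not anchored, the fact holds in $N^{P'}$ by (b).
Otherwise $p\in\zC$, so neither half contains an edge from $\zL$ to $\zR$, and the fact belongs to $W_P$.

For (N3), in the second case the points $\alpha,r_D,\dots,r_0$ form a full picture, and the choice of $D$ concludes.
In the first case, take a fact of $\mathcal R\cap W_P$, its scaffold $K$ from (c), and a witness $p$.
By (b), we may assume that $p$ is anchored.
The left half then has at most $D$ points, and only $x_k$-edges leaving $\alpha$. It therefore embeds in $M[\alpha,l_D]$.
The right half embeds in $M[l_D,\omega]$: send $p$ to $l_D$, and the other points along the embedding of $K|\alpha$.
Indeed, edges leaving $p$ end in some $\zZ_k$ or at $\omega$, and the pairs from $l_D$ to those points are full.
\end{proof}

\subsection{Second step: encoding the scaffold}

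Given a substitution $\phi$ and an interpretation $\sigma$, let $\sigma\phi$ be the interpretation $x\mapsto\sem{\phi(x)}_\sigma$.
When it is $\epsilon$-free, $M_u$ denotes the picture of the word $u$ under $\sigma\phi$.

A word $\gamma$ is \emph{absorbed on the left} if $\Sigma^\star\gamma\Sigma^\star v\subseteq\sem t_{\sigma\phi}$ for every term $t$ and every non-empty $v\in\sem t_{\sigma\phi}$.
Absorption on the right is symmetric.
By induction on clean terms, it suffices to check either property for literals: in a product or an iteration, extend the first (or last) non-empty factor.

\begin{lemma}\label{lem:code}
There are a substitution $\phi$ and a term $\nu$ such that every interpretation $\sigma$ is of one of two kinds.
Either it is \emph{degenerate}, meaning that $\Ex=\Et$ and $\sigma\phi(x)=\Sigma^\star$ for all $x$.
Or $\sigma\phi$ is $\epsilon$-free, and each $u\in\sem\nu_\sigma$ admits an embedding of $N^P$ in $M_u$ for which:
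\begin{description}
\item[(C1)] the suffix of $u$ from the last point of $\zU$ is absorbed on the left, and the prefix up to the first point of $\zR$ is absorbed on the right;
\item[(C2)] either $M_u$ satisfies the hypothesis of (N3), or $u$ is \emph{exceptional}, meaning that $\conv u\notin\sem\nu_\sigma$ and that $M_u$ satisfies the same terms as $N^{P'}$ for some extension $P'$.
\end{description}
Moreover, some $\sigma$ of the second kind has an exceptional word with $P'=P$.
\end{lemma}
\begin{proof}
Number the points of $N$ as $0,\dots,n$.
For each signature we define a product $\nu$, a term $E$, and a term $\langle i,j\rangle$ for each edge of $N^P$. We then put
\[\psi(x):=\top E\top+\sum_{(i,j)\text{ an $x$-edge of }N^P}\langle i,j\rangle,\qquad\phi(x):=\psi(x)+\conv{\psi(x)}.\]
A word is \emph{faulty} if it lies in $\sem{\top(E+\conv E)\top}_\sigma$. Faulty factors of $u$ give full pairs in $M_u$.
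An \emph{occurrence} of a term is a pair of positions whose factor lies in its language under $\sigma$.
For $u\in\sem\nu_\sigma$ we fix a factorisation along $\nu$, and call its factors \emph{cells}.

Once $N^P$ is embedded in $M_u$, call $[\alpha,r_D]$ and $[l_D,\omega]$ the two \emph{sides} of $u$.
If a side is faulty, the hypothesis of (N3) holds.
So when proving (C2) we assume that neither side is faulty.
Every faulty factor then starts before $l_D$ and ends after $r_D$.

\medskip\noindent\emph{The case of $\Ed$.}
Take distinct variables $\xi_1,\dots,\xi_n$, put $g_i:=\xi_i\cap\delta$, and let
\begin{gather*}
\nu:=g_1\cdots g_n,\qquad\langle i,j\rangle:=g_{i+1}\cdots g_j,\\
E:=\sum_i g_i\cap\delta\delta+\sum_{i\ne j}g_i\cap g_j+g_{n-1}g_n\delta+\delta g_1g_2.
\end{gather*}
Then $\sigma\phi$ is $\epsilon$-free, the cell boundaries give the embedding, and the last two summands of $E$ give (C1).

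For (C2), each cell lies in a side.
So the $i$-th cell is a single letter, which belongs to no $g_j$ with $j\ne i$.
In particular $|u|=n$ and $\conv u\notin\sem\nu_\sigma$.
Inside a non-faulty factor, the only possible occurrence of $g_i$ or $\conv{g_i}$ is the $i$-th letter.
Thus non-faulty pairs have the same labels as in $N^P$.
It follows that $M_u=N^{P'}$, where $P'$ adds to $P$ the $(i,j)$ such that $(l_i,r_j)$ is faulty.

If the $\sigma(\xi_i)$ are distinct single letters, no factor of $u$ is faulty, and $P'=P$.

\medskip\noindent\emph{The case of $\Et$.}
We can no longer force cells to be letters, so we locate points only approximately.
Take distinct variables $g_1,\dots,g_{2n}$, and let $\nu:=g_1\cdots g_{2n}$ and
\[E:=\sum_{i<j}\big(g_j\top\cap\top g_i\top+\top g_i\cap\top g_j\top\big)+\sum_i g_i\top g_i+\sum_{i,j}\top g_i\top\cap\top\conv{g_j}\top.\]
With $\mathit{out}_i:=g_{2i+1}$ and $\mathit{in}_j:=g_{2j}$, put
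\[\langle i,j\rangle:=\begin{cases}
\mathit{out}_i\top&\text{if }i\in\zR,\\
\top\mathit{out}_i\top\cap\top\mathit{in}_j&\text{if }i\in\zL\text{ and }j\in\zZ_1\cup\dots\cup\zZ_m\cup\zU,\\
\top\mathit{out}_i\top\cap\top\mathit{in}_j\top&\text{if }i\in\zL\text{ and }j\in\zR,\\
\mathit{out}_i\top\cap\top\mathit{in}_j&\text{otherwise.}
\end{cases}\]
If some $\sigma(g_i)$ contains $\epsilon$, then so does $\sem E_\sigma$, and $\sigma$ is degenerate.
Otherwise $\sigma\phi$ is $\epsilon$-free.
Let $q_0<\dots<q_{2n}$ be the cell boundaries. Then $i\mapsto q_{2i}$ embeds $N^P$ in $M_u$.
Every word of a literal under $\sigma\phi$ contains an occurrence of some $g_i$ or $\conv{g_i}$.
Such an occurrence produces a faulty word when it comes after one of $g_{2n}$, or before one of $g_1$. This gives (C1).

We turn to (C2). Call an occurrence \emph{short} if it lies in a side.
An occurrence of $g_i$ or $\conv{g_i}$ that is not short encloses at least two cells, and is therefore faulty.
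No $\conv{g_i}$ has a short occurrence.
As one of any two disjoint occurrences is short, $\conv u\notin\sem\nu_\sigma$.

Within a side, the first sum in $E$ ensures that for $i<j$, occurrences of $g_i$ start strictly before, and end strictly before, those of $g_j$.
Comparing with the cells, a short occurrence of $g_i$ starts in the open interval $(q_{i-2},q_i)$ and ends in $(q_{i-1},q_{i+1})$.
Here $q_{-1}=-\infty$ and $q_{2n+1}=+\infty$.
So short occurrences of $\mathit{out}_i$ start in $I_i:=(q_{2i-1},q_{2i+1})$, and short occurrences of $\mathit{in}_i$ end in $I_i$.

Choose $p_i\in I_i$ as follows.
For $i\in\zL\setminus\{0\}$, it is the least end of a short occurrence of $\mathit{in}_i$.
For $i\in\zR\setminus\{n\}$, it is the greatest start of a short occurrence of $\mathit{out}_i$.
In all other cases $p_i=q_{2i}$.
Thus $p_i\le q_{2i}$ on $\zL$ and $p_i\ge q_{2i}$ on $\zR$.
Let $P'$ add to $P$ the $(i,j)$ such that $(p_{l_i},p_{r_j})$ is faulty. This is an extension.

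The map $i\mapsto p_i$ embeds $N^{P'}$ in $M_u$.
Indeed, the added pairs are faulty, and each edge $(i,j)$ of $N^P$ is sent to an occurrence of $\langle i,j\rangle$.
For $i\in\zR$, this holds because the chosen occurrence of $\mathit{out}_i$ ends before $q_{2i+2}\le p_j$.
For $j\in\zL$ we have $i=0$, and we use the first cell and the chosen occurrence of $\mathit{in}_j$.
In the other cases the cells suffice.

In the other direction, define a non-decreasing map $h$ with $h(p_i)=i$.
A position strictly between $p_i$ and $p_{i+1}$ is sent to $i$ if $i,i+1\in\zL$, and to $i+1$ if $i,i+1\in\zR$.
Otherwise it is sent to $i$ if it is less than $q_{2i+1}$, and to $i+1$ if not.
On $I_i$ we then have $h\le i$ if $i\in\zL$, and $h\ge i$ if $i\in\zR$.
We have $h=i$ on $I_i$ if $i\in\{0,n\}$ or $i\notin\zL\cup\zR$.
Also $h=i$ at every end of a short $\mathit{in}_i$ with $i\in\zL$, and at every start of a short $\mathit{out}_i$ with $i\in\zR$.

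We check that $h$ preserves each edge $(p,q)$ of $M_u$.
If it is faulty, then $h(p)\in\zL$, $h(q)\in\zR$ and $p_{h(p)}\le p<q\le p_{h(q)}$, so its image is full in $N^{P'}$.
Otherwise it is an occurrence of some $\langle i,j\rangle$, and all occurrences of the variables $g_k$ inside it are short.
We follow the four cases of the definition.
\begin{itemize}
\item In the first case, $h(p)=i$. Moreover $q>p_i$, since otherwise a side would contain two disjoint occurrences of $\mathit{out}_i$. So the image is a full pair inside $\zR$.
\item In the second case, $h(p)\in\zL$ and $h(q)=j$, so the image is full.
\item In the third case, $h(p)\le i$ and $h(q)\ge j$. The image is full because $P$ is downward closed.
\item In the last case, $i\in\zL$ implies $i=0$, and $j\in\zR$ implies $j=n$. So the image is $(i,j)$.
\end{itemize}
We have morphisms in both directions, so $M_u$ and $N^{P'}$ satisfy the same terms of $\Et$.

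Finally, let each $\sigma(g_i)$ consist of one two-letter word, all $4n$ letters being distinct.
No factor of $u$ is then faulty, and $P'=P$.
\end{proof}

\subsection{Third step: a new instance of the rule}

For a clean term $t$ we define $t^\sharp$ as follows.
The operation fixes constants and commutes with $+$ and $\cap$.
It sends $\lambda$, $st$, $s^+$ to $\top$ when, respectively, $\lambda$, $s\circ t$, $s\circ s^+$ belongs to $W_P$.
Otherwise $\lambda^\sharp:=\lambda$ and $(s^+)^\sharp:=s^++s^\sharp$, while $(st)^\sharp$ is the sum of $st$, of $t^\sharp$ if $s$ is nullable, and of $s^\sharp$ if $t$ is nullable.
By induction, for pictures with at least two points,
\begin{equation}\label{eq:sharp}
M\models t^\sharp\iff W_P\cup\Facts(M)\models t.
\end{equation}
For $t\in T$ put
\[\widehat t:=\phi(t)+\nu\cap\phi(t^\sharp)+\conv{\nu\cap\phi\big((\conv t)^\sharp\big)}.\]
Up to $\simeq$, this construction commutes with mirror image.

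\begin{lemma}\label{lem:hat}
Let $t\in T$ and let $\sigma$ be an interpretation.
\begin{enumerate}[(i)]
\item If $\sigma$ is degenerate, or if neither $u$ nor $\conv u$ is exceptional, then $u\in\sem{\widehat t\,}_\sigma\Leftrightarrow u\in\sem t_{\sigma\phi}$.
\item If $u$ is exceptional with extension $P'$, then
$u\in\sem{\widehat t\,}_\sigma\Leftrightarrow W_P\cup\Facts(M_u)\models t\Leftrightarrow W_{P'}\models t$.
\end{enumerate}
Consequently, $s\approx t$ implies $\widehat s\simeq\widehat t$ for $s,t\in T$.
\end{lemma}
\begin{proof}
Suppose that $\sigma$ is degenerate.
By induction, a term of $\Et$ that holds in some picture with at least two points denotes $\Sigma^\star$ under $\sigma\phi$.
Only such terms are replaced by $\top$ in the definition of $t^\sharp$.
Hence $\sem{t^\sharp}_{\sigma\phi}\subseteq\sem t_{\sigma\phi}$, and likewise for $\conv t$, which gives (i).

Suppose that $\sigma$ is not degenerate.
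If $u\in\sem\nu_\sigma$ is not exceptional, then (C2), (N1), (N3) and~\eqref{eq:sharp} show that $M_u\models t^\sharp$ implies $M_u\models t$.
The same applies to $\conv u$ and $\conv t$, which gives (i).

If $u$ is exceptional, it is not in the third summand of $\widehat t$.
So it is in $\widehat t$ exactly when $M_u\models t^\sharp$, or equivalently when $N^{P'}\models t^\sharp$.
Now (ii) follows from~\eqref{eq:sharp} and (N2).

The last claim follows from (i), (ii), and (ii) applied to mirror images.
\end{proof}

\begin{lemma}\label{lem:hom}
Let the fixed instance send the variables of the rule to $t_1,\dots,t_k$.
For every subterm $r$ of the rule, $r(\widehat{t_1},\dots,\widehat{t_k})\simeq\widehat{t}$, where $t$ is the clean form of $r(t_1,\dots,t_k)$.
\end{lemma}
\begin{proof}
We argue by induction on $r$.
Mirror image was noted above, and \Cref{lem:hat} settles constants, sums, intersections and degenerate interpretations.
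For products and iterations, fix a non-degenerate $\sigma$. We first show, for $s,t\in T$ and non-empty words $v,v'$, that
\begin{equation}\label{eq:absorb}
v\in\sem{\widehat s\,}_\sigma\ \text{ and }\ v'\in\sem{\widehat t\,}_\sigma\quad\Longrightarrow\quad s\circ t\in\Facts(M_{vv'}).
\end{equation}

Suppose that $v\notin\sem s_{\sigma\phi}$, so that $v$ or $\conv v$ is exceptional.
If $v$ is, then $W_{P'}\models s$ for some $P'$.
The finitely many facts needed for this all hold in a large enough full picture, which thus satisfies $s$.
By the choice of $D$, so do the full pictures on $\{\alpha\}\cup\zU$ and on $\zR$.
By (C1) we can therefore write
\[v=v_1\gamma=\beta v_2,\]
where $v_1,v_2\in\sem s_{\sigma\phi}$ are non-empty, $\gamma$ is absorbed on the left and $\beta$ on the right.
If $\conv v$ is exceptional, we obtain such factorisations by taking mirror images.
The same argument applies to $v'$ if $v'\notin\sem t_{\sigma\phi}$.
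In particular, $v'$ always has a non-empty suffix in $\sem t_{\sigma\phi}$.

We can now choose a witness in $vv'$.
If $v\notin\sem s_{\sigma\phi}$, cut after $v_1$.
If $v\in\sem s_{\sigma\phi}$ but $v'\notin\sem t_{\sigma\phi}$, cut before $v'_2$.
Otherwise cut between $v$ and $v'$.
This proves~\eqref{eq:absorb}.

Let $st$ be the instance of a product of the rule, or its mirror image.
Both $\widehat s\cdot\widehat t$ and $\widehat{st}$ contain $\epsilon$ exactly when $st$ is nullable.
By~\eqref{eq:absorb}, a non-empty word $u$ lies in $\widehat s\cdot\widehat t$ if and only if
\[s\circ t\in\Facts(M_u),\quad\text{or $s$ is nullable and }u\in\sem{\widehat t\,}_\sigma,\quad\text{or $t$ is nullable and }u\in\sem{\widehat s\,}_\sigma.\]
If neither $u$ nor $\conv u$ is exceptional, this says $\Facts(M_u)\models st$.
If $u$ is exceptional, it says $W_P\cup\Facts(M_u)\models st$.
Indeed $s\circ t\in\mathcal S$, so by (N1) this fact holds in $M_u$ whenever it belongs to $W_P$.
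In both cases the condition is equivalent to $u\in\sem{\widehat{st}}_\sigma$, by \Cref{lem:hat}.
If $\conv u$ is exceptional, take mirror images.

For an iteration $s^+$, put $h=\widehat{s^+}$.
\Cref{lem:hat} gives $\widehat s\lesssim h$, and then~\eqref{eq:absorb} gives $\widehat s\,h\lesssim h$. Hence $(\widehat s\,)^+\lesssim h$.
Conversely, apply \Cref{lem:hat} and (N1) to the facts $s\circ s^+$ and $\conv s\circ\conv s^{\,+}$.
They show that every word of $h$ lies in $\widehat s$ or in $\phi(s^+)$, hence in $(\widehat s\,)^+$.
\end{proof}

\subsection{The impossibility theorem}

\begin{proof}[Proof of \Cref{prop:closed}]
Let $s=t$ be the conclusion of the fixed instance.
Its premises are valid, so $s\simeq t$ by admissibility.

Now instantiate the rule with $\widehat{t_1},\dots,\widehat{t_k}$.
By \Cref{lem:hat,lem:hom}, the premises of this new instance are valid.
Admissibility and \Cref{lem:hom} give $\widehat s\simeq\widehat t$.
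\Cref{lem:code} provides an exceptional word $u$ with $P'=P$.
Evaluating at $u$ and at $\conv u$, \Cref{lem:hat}(ii) yields
\[W_P\models s\Leftrightarrow W_P\models t\qquad\text{and}\qquad W_P\models\conv s\Leftrightarrow W_P\models\conv t.\]
As $P$ was arbitrary, $s\approx t$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:neg}]
Given finitely many admissible quasi-equations, choose $m\ge2$ so that each has fewer than $m/2$ occurrences of concatenation and iteration.
By \Cref{lem:cong,prop:closed}, $\approx$ is a congruence closed under all of them, so it contains every derivable equation.
The equation $e_m+f_m=f_m$ is valid by \Cref{lem:law}, and lies outside $\approx$ by \Cref{lem:cong}.
\end{proof}

\section{The role of the non-empty words}\label{sec:open}

\Cref{thm:pos} derives every valid equation of $\Et$, but the derivations may mention $\delta$.
This constant lets $J_\tau$ state that marks are single letters.
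By \Cref{thm:neg}, adding $\delta$ does not remove the need for something beyond finitely many quasi-equations.
We do not know whether, conversely, finitely many rules with fresh variables can remove the need for $\delta$.

Our counterexamples also rely on union.
They do not settle finite axiomatisability for the signature $\langle\cdot,\cap,\top\rangle$, which Brunet singled out for further study.

\end{document}
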